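\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Cycle packings, flow polytopes, and interchange graphs]
{Cycle packings, flow polytopes, and interchange graphs: the
Alon--McDiarmid--Molloy and Brualdi conjectures hold asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study arc-disjoint cycles in Eulerian digraphs through the lattice
points of dilated flow polytopes. In a suitable dilation we prove a
sharp lower bound on the number of cycles, and we then remove the
dilation at a small cost. It follows that a simple Eulerian digraph of
average degree $k$ has $(\frac12-o(1))k^2$ arc-disjoint cycles. This is
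the asymptotic form of a 1996 conjecture of Alon, McDiarmid and Molloy,
whose fractional form we prove exactly. It also follows that two
$m\times n$ zero-one matrices with equal line sums are at most
$(\frac14+o(1))mn$ interchanges apart, which is the asymptotic form of a
1980 conjecture of Brualdi. Both constants are best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu(D)$ be the largest number of arc-disjoint directed cycles in a
digraph $D$. Alon, McDiarmid and Molloy \cite{AMM} conjectured that
\[
\nu(D)\geq\binom{k+1}{2}
\]
for every $k$-regular digraph without loops or parallel arcs, and they
proved $\nu(D)\geq ck^2$ for a small constant $c>0$. Alon \cite{Alon}
reached the constant $1/128$ by repeatedly removing vertex-disjoint
cycles. With the bound of Buci\'c \cite{Bucic} on such cycles, his
argument gives $(\frac1{36}-o(1))k^2$, the best estimate known to us.
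Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} proved the weaker
covering statement: a simple Eulerian digraph of average degree $k$
cannot be made acyclic by deleting fewer than $k(k+1)/2$ arcs.

An older problem concerns the $m\times n$ zero-one matrices with given
row and column sums. Their \emph{interchange graph} joins two matrices
if one arises from the other by exchanging the submatrices
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Brualdi \cite{Brualdi} conjectured that its diameter is at most $mn/4$.
Brualdi and Shen \cite{BS} proved the bound $(3+\sqrt{17})mn/16$, and
Shen and Yuster \cite{SY} lowered it to $5mn/12$. A special case of the
conjecture says that every Eulerian orientation of $K_{m,n}$ decomposes
into directed $4$-cycles; Yuster \cite{Yuster} found
$(1-o(1))mn/(4+\sqrt8)$ arc-disjoint ones. The present paper determines
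the leading term in each of these three problems. It does not prove the
exact conjectures, except in the cases listed in
Theorem~\ref{T-interchange}.

Digraphs are finite and may have loops and parallel arcs. A digraph is
\emph{simple} if it has neither; a \emph{digon}, which is a pair of
opposite arcs, is allowed. Cycles are directed, and loops and digons
count as cycles. We write $|D|$ for the number of arcs. A digraph is
\emph{Eulerian} if at each vertex $v$ the in-degree equals the
out-degree; the common value is the \emph{degree} $d_v$. Connectivity is
not required. The digraph $qD$ has $q$ copies of each arc of $D$. A
\emph{fractional packing} gives nonnegative weights to the cycles so that
each arc carries weight at most $1$, and $\nu^*(D)$ is the largest total
weight of such a packing. Thus $\nu^*(D)\geq\nu(qD)/q$.

We use the language of Chen and Stanley \cite{CS}. They call
two orientations $\varepsilon,\rho$ of a graph \emph{Eulerian equivalent}
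if the arcs of $\varepsilon$ that are reversed in $\rho$ form an Eulerian
digraph, which we denote by $D(\varepsilon,\rho)$. They identify the class
of $\varepsilon$ with the lattice points of the \emph{flow polytope}, the
set of real flows of $\varepsilon$ with values in $[0,1]$
\cite[Proposition 5.5]{CS}, and they study the class through the
dilations of this polytope. They use the dilations to count lattice
points. Cycle packings correspond to chains of such points. If $D$ is Eulerian, then the
constant function $q$ is a lattice point of the $q$th dilation, and
$\nu(qD)$ is the greatest length of a coordinatewise increasing chain of
lattice points from $0$ to $q$. Our first theorem gives a sharp bound in
one particular dilation.

\begin{theorem}\label{T-dilated}
Let $D$ be a simple Eulerian digraph.
\begin{enumerate}
\item[(a)] If $D$ has $n$ vertices and average degree $k=|D|/n$, then
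\[
\nu(nD)\geq\sum_v\binom{d_v+1}{2},\qquad\text{and so}\qquad
\nu^*(D)\geq\frac{k(k+1)}2.
\]
\item[(b)] If $D$ is bipartite with sides $X,Y$ of sizes $m,n$, then
\[
\nu(mD)\geq\sum_{v\in Y}d_v^2,\qquad\text{and so}\qquad
\nu^*(D)\geq\frac{|D|^2}{4mn}.
\]
\end{enumerate}
\end{theorem}

Part (a) is the fractional form of the conjecture in \cite{AMM}, and it
implies the covering theorem of \cite{HMSSY}. Our main result removes the
dilation. Its error term does not depend on the number of vertices, and
regularity is not needed.

\begin{theorem}\label{T-main}
There is an absolute constant $C$ such that every simple Eulerian digraph
$D$ of average degree $k$ satisfies
\[
\nu(D)\geq\tfrac12k^2-Ck^{2-1/25}.
\]
\end{theorem}

The matrices with given line sums form one Eulerian equivalence class of
$K_{m,n}$. The tournaments with a given score vector form one class of
$K_n$; their interchange graph, studied by Brualdi and Li \cite{BL}, joins
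tournaments that differ by reversing a directed triangle.

\begin{theorem}\label{T-interchange}
Let $1\leq m\leq n$.
\begin{enumerate}
\item[(a)] Every interchange graph of $m\times n$ matrices has diameter
at most
\[
\tfrac14mn+12mn^{4/5}.
\]
The diameter is at most $mn/4$ if the density of ones differs from $1/2$
by at least $4n^{-1/10}$, and also if $m$ is odd and $n\geq8m^4$.
\item[(b)] Every Eulerian orientation of $K_{m,n}$ contains at least
$\frac14mn-36mn^{4/5}$ arc-disjoint directed $4$-cycles.
\item[(c)] Every interchange graph of tournaments on $n$ vertices has
diameter at most $\frac14n^2+36n^{9/5}$.
\end{enumerate}
\end{theorem}

All the leading constants are best possible; see Example~\ref{Ex}.
Several of our tools have precedents. Walkup \cite{Walkup} related
interchanges to cycle packings. Averaging cones over their apex, as we do
in Section~3, is a familiar device for filling cycles in a simplex; see
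Meshulam and Wallach \cite{MW}. Nutov and Yuster \cite{NY} proved that
$\nu^*-\nu=o(n^2)$ for oriented graphs on $n$ vertices. That gives nothing
when $k=o(n)$, and we need a rounding argument that tolerates parallel
arcs. Passing from a sparse Eulerian digraph to a dense one by splitting
off arcs appears in the work of Gir\~ao and Letzter \cite{GL} on
immersions. Here it must be done with a loss of only $1-o(1)$ in density.

Theorem~\ref{T-dilated} also has exact consequences for short cycles.
Part (a) below improves the bound $6n/k$ of \cite{HMSSY}. Part (b) is
sharp, and its case $j=2$ is the theorem of Shen and Yuster \cite{SY}.

\begin{cor}\label{C-girth}
Let $D$ be a simple Eulerian digraph with at least one arc.
\begin{enumerate}
\item[(a)] If $D$ has $n$ vertices and average degree $k$, then it has a
cycle of length at most $2n/(k+1)$.
\item[(b)] If $D$ is bipartite with sides of sizes $m,n$, and
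$|D|>2mn/(j+1)$ for an integer $j\geq1$, then it has a cycle of length at
most $2j$.
\end{enumerate}
\end{cor}

\section{The defect of an integer flow}

For digraphs $H,H'$ on one vertex set, let $H+H'$ be the digraph whose
arc set is the disjoint union of theirs. In an Eulerian digraph every
maximal family of arc-disjoint cycles covers all arcs, because the
uncovered arcs form an Eulerian digraph without a cycle. We define the
\emph{defect} of a loopless Eulerian digraph $H$ by
\[
\Phi(H):=|H|-2\nu(H).
\]
A cycle of length $\ell$ has defect $\ell-2$.

\begin{lemma}\label{L-defect}
Let $H,H'$ be loopless Eulerian digraphs.
\begin{enumerate}
\item[(a)] $\Phi(H+H')\leq\Phi(H)+\Phi(H')$.
\item[(b)] If $H'$ is a digon, then $\Phi(H+H')=\Phi(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the inequality $\nu(H+H')\geq\nu(H)+\nu(H')$.

(b) It remains to show that $\nu(H)\geq\nu(H+H')-1$. Decompose $H+H'$
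into $\nu(H+H')$ cycles, and let $e,e'$ be the arcs of $H'$. If they lie
in one cycle, that cycle is $H'$, and we discard it. Otherwise they lie
in cycles $C\neq C'$. Then $(C-e)+(C'-e')$ is a nonempty Eulerian
subdigraph of $H$, and we replace $C$ and $C'$ by one of its cycles.
\end{proof}

By (b), opposite arcs may be cancelled. So $\Phi$ is a subadditive
function on the lattice of integer flows of the complete graph. It also
measures distance within an Eulerian equivalence class. Regard a zero-one
matrix as an orientation of $K_{m,n}$, in which a one is an arc from its
row to its column. An interchange is then the reversal of a directed
$4$-cycle. The following formulas are known, and we include the short
proof.

\begin{prop}[Walkup \cite{Walkup}; see also \cite{BL}]\label{P-distance}
Let $\varepsilon,\rho$ be Eulerian equivalent orientations and
$D=D(\varepsilon,\rho)$. Their distance in the interchange graph is
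$\Phi(D)/2$ in the case of $K_{m,n}$, and $\Phi(D)$ in the case of $K_n$.
\end{prop}

\begin{proof}
Suppose that reversing cycles $C_1,\dots,C_t$ in succession turns
$\varepsilon$ into $\rho$. These cycles use each edge alternately in its
two directions, so $C_1+\dots+C_t$ is the sum of $D$ and some digons.
Lemma~\ref{L-defect} gives $\Phi(D)\leq\sum_i\Phi(C_i)$, which is the
lower bound.

A chord divides a directed cycle into two shorter circuits, one of which
is directed. Reversing that one makes the other directed. Reversing the
other then restores the chord and completes the reversal of the original
cycle. By induction, a cycle of length $\ell$ can be reversed by
$(\ell-2)/2$ interchanges in $K_{m,n}$, and by $\ell-2$ triangle
reversals in $K_n$. Applying this to a decomposition of $D$ into $\nu(D)$
cycles gives the upper bound.
\end{proof}

\section{Cycle packings in dilated flow polytopes}

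Let $H$ be a loopless Eulerian digraph, and let $Z$ be a set of $s\geq1$
vertices. For $z\in Z$ and an arc $e=xy$ of $H$, let $T(z,e)$ be the
directed triangle $z\to x\to y\to z$ if $z\notin\{x,y\}$, and the digon
on $x,y$ otherwise. Its arcs need not belong to $H$. We call $(z,e)$ and
$(z',e')$ \emph{opposite} if $T(z,e)$ and $T(z',e')$ are the two
orientations of one triangle. For distinct $u,z\in Z$ this happens in the
following two situations:
\begin{align}
&(z,uv)\ \text{and}\ (u,zv), &&\text{if $uv$ and $zv$ are arcs of $H$;}
\label{E-in}\\
&(z,vu)\ \text{and}\ (u,vz), &&\text{if $vu$ and $vz$ are arcs of $H$.}
\label{E-out}
\end{align}

\begin{lemma}\label{L-cone}
If $Z\times E(H)$ contains $P$ disjoint opposite pairs, then
\[
\nu(sH)\geq P+\sum_{z\in Z}d_z.
\]
\end{lemma}

\begin{proof}
Fix $z\in Z$. The digraph $\sum_eT(z,e)$ consists of $H$ together with
$d_x$ arcs $zx$ and $d_x$ arcs $xz$ for each $x\neq z$. So it is the sum
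of $H$ and some digons. Summing over $z$ and using
Lemma~\ref{L-defect}(b), we get
\[
\Phi(sH)=\Phi\Bigl(\sum_{z\in Z}\sum_{e}T(z,e)\Bigr).
\]
Of the $s|H|$ summands, exactly $2\sum_{z\in Z}d_z$ are digons. Each
opposite pair contributes two triangles whose sum is three digons.
Discard all these summands. The remaining ones have defect $1$, so by
Lemma~\ref{L-defect},
\[
s|H|-2\nu(sH)=\Phi(sH)\leq s|H|-2\sum_{z\in Z}d_z-2P. \qedhere
\]
\end{proof}

\begin{lemma}\label{L-squares}
Suppose that every arc of $H$ has an end in $Z$, and that there are no
parallel arcs at vertices outside $Z$. Then
$\nu(sH)\geq\sum_{v\notin Z}d_v^2$.
\end{lemma}

\begin{proof}
For each $v\notin Z$ take the $\binom{d_v}2$ pairs \eqref{E-in} and the
$\binom{d_v}2$ pairs \eqref{E-out}. Pairs of the first kind involve arcs
leaving $Z$, and pairs of the second kind involve arcs entering $Z$.
Within each kind, one member of a pair determines the other. So all the
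pairs are disjoint. Also $\sum_{z\in Z}d_z\geq\sum_{v\notin Z}d_v$, and
$2\binom d2+d=d^2$. Apply Lemma~\ref{L-cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-dilated}]
For (a), apply Lemma~\ref{L-cone} with $Z=V(D)$ and all the
$\sum_v\binom{d_v}2$ pairs \eqref{E-in}, which are disjoint. For (b),
apply Lemma~\ref{L-squares} with $Z=X$. The bounds on $\nu^*$ follow by
convexity, since $\sum_{v}d_v=kn$ in (a) and $\sum_{v\in Y}d_v=|D|/2$
in (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-girth}]
If the shortest cycle has length $g$, then $\nu^*(D)\leq|D|/g$.
Theorem~\ref{T-dilated} gives $g\leq2n/(k+1)$ in (a). In (b) it gives
$g\leq4mn/|D|<2j+2$, and $g$ is even.
\end{proof}

\section{Integral cycle packings}

We remove the dilation in three stages: for a small set $Z$, for dense
digraphs, and finally for all digraphs. To \emph{split off} two non-loop
arcs $uv,vw$ at $v$ is to replace them by one arc $uw$, which may be a
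loop. This keeps a digraph Eulerian and changes only the degree of $v$.
It does not increase $\nu$, because arc-disjoint cycles of the new digraph
lift to arc-disjoint closed trails of the old one.

We shall use the Shapley--Folkman lemma \cite{Starr}: if
$P_1,\dots,P_t\subseteq\mathbb R^d$, then every point of
$\sum_i\operatorname{conv}P_i$ can be written as $\sum_ix_i$, where
$x_i\in\operatorname{conv}P_i$ for all $i$, and $x_i\in P_i$ for all but
at most $d$ indices.

\begin{lemma}\label{L-small}
Let $H$ be an Eulerian digraph and $Z$ a set of $s\geq1$ vertices. For
each $v\notin Z$, let $a_v\geq0$ be an integer such that $v$ has at least
$a_v$ in-neighbors in $Z$ and at least $a_v$ out-neighbors in $Z$. Then
\[
\nu(H)\geq\frac1s\sum_{v\notin Z}a_v^2-2s^3.
\]
\end{lemma}

\begin{proof}
For each $v\notin Z$ choose a set $I_v\subseteq Z$ of $a_v$ in-neighbors
and a set $O_v\subseteq Z$ of $a_v$ out-neighbors. Reserve one arc from
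each vertex of $I_v$ to $v$, and one arc from $v$ to each vertex of
$O_v$. At each $v\notin Z$ in turn, delete the loops and split off all
unreserved arcs. Then delete the remaining loops. The resulting digraph
$H'$ satisfies the hypotheses of Lemma~\ref{L-squares}, and each
$v\notin Z$ has degree $a_v$ in it. So $sH'$ has a decomposition into at
least $\sum_va_v^2$ cycles.

For a nonnegative matrix $x\in\mathbb R^{Z\times Z}$, let $\nu^*(x)$ be
the largest weight of a fractional cycle packing in the complete digraph
on $Z$, loops included, with capacities $x$. Let $x_0$ be the adjacency
matrix of $H'[Z]$. For $v\notin Z$, let $B_v(u,z)$ be $1/s$ times the
number of cycles of the decomposition that pass along $u\to v\to z$.
Suppress the vertices outside $Z$ in each cycle, and give it weight $1/s$.
This shows that
\[
\nu^*(x)\geq\frac1s\sum_{v\notin Z}a_v^2,\qquad\text{where }
x:=x_0+\sum_{v\notin Z}B_v.
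\]

The matrix $B_v$ is supported on $I_v\times O_v$ and is doubly stochastic
there. By Birkhoff's theorem it lies in the convex hull of the set $P_v$
of matrices of bijections $I_v\to O_v$. The Shapley--Folkman lemma gives
$\sum_vB_v=\sum_vB'_v$, where $B'_v\in\operatorname{conv}P_v$, and
$B'_v\in P_v$ with at most $s^2$ exceptions. Let $y$ be the sum of $x_0$
and the non-exceptional $B'_v$. Then $y$ is an integer matrix, and $x-y$
is nonnegative with entry sum at most $s^3$. Hence
$\nu^*(y)\geq\nu^*(x)-s^3$.

The linear program for $\nu^*(y)$ has $s^2$ capacity constraints, so it
has an optimal solution supported on at most $s^2$ cycles. Rounding the
weights down gives at least $\nu^*(y)-s^2$ arc-disjoint cycles in the
digraph with adjacency matrix $y$. That digraph arises from $H$ by
splitting off and deleting arcs. Therefore
$\nu(H)\geq\nu^*(x)-s^3-s^2$.
\end{proof}

We apply Lemma~\ref{L-small} to many small sets at once. Suppose that the
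arcs of a digraph $H$ are colored at random with $1,\dots,r$. Let $H_i$
be the spanning subdigraph of color $i$, with out-degrees $d_i^+(v)$ and
in-degrees $d_i^-(v)$. The \emph{imbalance} of the coloring is
\[
\Delta:=\sum_{i,v}|d_i^+(v)-d_i^-(v)|.
\]

\begin{lemma}\label{L-color}
Let $Z_1,\dots,Z_r$ be random vertex sets, and let $J$ be a random set of
pairs $(i,v)$ with $v\notin Z_i$. Assume that
$\sum_{(i,v)\in J}|Z_i|\leq\beta$ always, for a constant $\beta>0$. For
$(i,v)\in J$ let $a_{iv}\geq0$ be an integer such that, in $H_i$, the
vertex $v$ has at least $a_{iv}$ in-neighbors and at least $a_{iv}$
out-neighbors in $Z_i$. Put $A=\sum_Ja_{iv}$. Then
\[
\nu(H)\geq\frac{(\E A)^2}{\beta}-2\,\E\sum_i|Z_i|^3-\frac12\,\E\Delta.
\]
\end{lemma}

\begin{proof}
All the $H_i$ can be made Eulerian by adding $\Delta/2$ arcs in total,
and adding an arc increases $\nu$ by at most $1$. Pairs with
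$Z_i=\emptyset$ have $a_{iv}=0$ and may be omitted. For every outcome,
Lemma~\ref{L-small} gives
\[
\nu(H)\geq\sum_i\nu(H_i)\geq
\sum_{(i,v)\in J}\frac{a_{iv}^2}{|Z_i|}-2\sum_i|Z_i|^3-\frac\Delta2.
\]
By the Cauchy--Schwarz inequality the sum over $J$ is at least
$A^2/\beta$. Now take expectations and use $\E A^2\geq(\E A)^2$.
\end{proof}

Two estimates will accompany this lemma. First, if each of $N$ vertices
joins one of $Z_1,\dots,Z_r$ uniformly and independently, then the third
moment of the binomial distribution gives
\begin{equation}\label{E-third}
\E\sum_i|Z_i|^3\leq N\bigl((N/r)^2+3N/r+1\bigr).
\end{equation}
Second, suppose that for each $i$ the degrees $d_i^+(v)$ and $d_i^-(v)$
have the same mean $\mu_i$, and that each is a sum of independent
indicators. Then both have variance at most $\mu_i$, and
$\sum_i\mu_i=d_v$. Hence
\begin{equation}\label{E-imbalance}
\E\sum_i|d_i^+(v)-d_i^-(v)|\leq2\sum_i\sqrt{\mu_i}\leq2\sqrt{rd_v}.
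\end{equation}

Splitting off creates loops and parallel arcs. We cannot discard them,
since every cycle may depend on them. Let $b(H)$ be the least number of
arcs whose deletion makes $H$ simple, and put
\[
w(H):=|H|-9\,b(H).
\]

\begin{prop}\label{P-dense}
If $H$ is an Eulerian digraph with $N\geq1$ vertices and $w(H)\geq0$, then
\[
\nu(H)\geq\frac{w(H)^2}{2N^2}-18N^{9/5}.
\]
\end{prop}

\begin{proof}
Write $M=|H|$, $b=b(H)$ and $w=w(H)$. Then $w\leq M-b\leq N^2$. Since
$b\leq M/9$, we also have $M\leq2N^2$.

Fix $b$ \emph{surplus} arcs whose deletion leaves a simple digraph. Each
arc has two ends, its tail and its head. Declare both ends of every
surplus arc \emph{free}. At each vertex, declare as few further ends free
as are needed to make the numbers of free tails and free heads equal.
This is possible because $H$ is Eulerian, and it uses at most $2b$
further ends in total. An arc is \emph{solid} if neither of its ends is
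free. At most $3b$ arcs are not solid.

Let $r=\lceil N^{3/5}\rceil$. Give every vertex and every free end a
\emph{level} in $\{1,\dots,r\}$, uniformly and independently. An end that
is not free takes the level of its vertex. Color each arc with the
smaller of the levels of its two ends, and let $Z_i$ be the set of
vertices of level $i$.

We first bound the imbalance. Fix $v$ and condition on its level $j$. If
an arc leaving $v$ has a head that is not free, then the arc is not
surplus. So such heads lie at distinct vertices other than $v$. It follows
that the colors of the arcs leaving $v$ are independent. With $U,U'$
independent and uniform, such a color is distributed as $\min(U,U')$ if
the tail is free, and as $\min(j,U)$ otherwise. The same holds for the
arcs entering $v$, with heads and tails exchanged. As $v$ has equally many
free heads and free tails, \eqref{E-imbalance} applies. Thus
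\[
\E\Delta\leq2\sum_v\sqrt{rd_v}\leq2\sqrt{rNM}\leq4N^{9/5}.
\]

Let $J$ consist of the pairs $(i,v)$ for which the level of $v$ exceeds
$i$. The sum $\sum_J|Z_i|$ counts the unordered pairs of vertices of
different levels, so we may take $\beta=N^2/2$. For $(i,v)\in J$, let
$p_{iv}$ and $q_{iv}$ be the numbers of solid arcs of color $i$ entering
and leaving $v$. These arcs have their other ends in $Z_i$, and no two are
parallel. We may therefore take $a_{iv}=\min(p_{iv},q_{iv})$.

The sum $\sum_J(p_{iv}+q_{iv})$ counts the solid arcs whose ends have
different levels. Its mean is at least $M-3b-M/r$. The arcs that are not
solid have at most $6b$ ends, so $\sum_J|p_{iv}-q_{iv}|\leq\Delta+6b$.
Since $2\min(p,q)=p+q-|p-q|$, we obtain
\[
2\,\E A\geq w-\eta,\qquad \eta:=M/r+\E\Delta\leq6N^{9/5}.
\]
As $A\geq0$, this gives $4(\E A)^2\geq w^2-2w\eta$. Hence
$(\E A)^2/\beta\geq w^2/(2N^2)-\eta$. Finally, \eqref{E-third} gives
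$\E\sum_i|Z_i|^3\leq5N^{9/5}$. Lemma~\ref{L-color} now yields the result,
with the constant $6+10+2=18$.
\end{proof}

It remains to reduce a sparse digraph to a dense one. Let $H$ be Eulerian
and $S\subseteq V(H)$. Write $\partial(S)$ for the number of arcs leaving
$S$, which is also the number entering $S$. At each vertex outside $S$ in
turn, delete the loops, split off all other arcs, and remove the vertex.
Call the result $H_S$. It is an Eulerian digraph on $S$ in which every
vertex keeps its degree, and it consists of $H[S]$ and $\partial(S)$ new
arcs. Consequently $|H_S|+|H_{S^c}|=|H|$ and
$b(H_S)+b(H_{S^c})\leq b(H)+2\partial(S)$. Thus
\begin{equation}\label{E-cut}
\nu(H_S)\leq\nu(H),\qquad w(H_S)+w(H_{S^c})\geq w(H)-18\,\partial(S).
\end{equation}

To find good cuts we use the following theorem. Seymour proves the bound
$O(K\log K\log\log K)$ for vertex capacities and vertex deletions, and the
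version for arcs follows by passing to the line digraph.

\begin{theorem}[Seymour \cite{Seymour}]\label{T-Seymour}
There is an absolute constant $c$ with the following property. If
$K\geq2$ and $\nu^*(H)\leq K$, then some set of at most $cK\log^2K$ arcs
meets every cycle of the digraph $H$.
\end{theorem}

\begin{lemma}\label{L-cut}
Let $k\geq1$, and let $H$ be an Eulerian digraph with $M\geq6k^2$ arcs and
$\nu(H)\leq k^2$. Then there is a vertex set $S$ with
\[
M/3\leq|H_S|\leq2M/3,\qquad \partial(S)\leq2ck\sqrt M\log^2M.
\]
\end{lemma}

\begin{proof}
Put $g=\sqrt M/k$, and take a maximal family of arc-disjoint cycles of
length at most $g$. It covers at most $k^2g$ arcs. In any fractional
packing, the cycles that use one of these arcs have total weight at most
$k^2g$. All other cycles are longer than $g$, and have total weight at
most $M/g$. So $\nu^*(H)\leq K:=2k\sqrt M$, and $2\leq K\leq M$.

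By Theorem~\ref{T-Seymour}, the vertices can be ordered so that at most
$2ck\sqrt M\log^2M$ arcs point backwards. Every arc entering an initial
segment $S$ points backwards, so every initial segment satisfies the bound
on $\partial(S)$. A cycle decomposition of $H$ has $d_v$ cycles through
$v$, whence $d_v\leq k^2\leq M/6$. The shortest initial segment with
degree sum at least $M/3$ therefore has degree sum at most $M/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
By enlarging $C$ we may assume that $k$ exceeds any given constant. We may
also assume that $\nu(D)\leq k^2$. Put
\[
M_0=k^{25/12}\geq6k^2,\qquad \psi(M)=kM^{-1/2}\log^2M.
\]
The function $\psi$ is decreasing for $M\geq M_0$.

Start with the single piece $D$. As long as some piece $H$ has more than
$M_0$ arcs, choose $S$ by Lemma~\ref{L-cut} and replace $H$ by $H_S$ and
$H_{S^c}$. The lemma applies because every piece satisfies
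$\nu(H)\leq\nu(D)$. The process ends with pieces of at most $M_0$ arcs,
whose vertex sets partition $V(D)$.

By \eqref{E-cut}, cutting a piece with $M$ arcs lowers the sum of $w$ over
all pieces by at most $36cM\psi(M)$. We account for this by charging
$36c\,d_v\psi(M)$ to each vertex $v$ of the piece. The pieces that contain
a given $v$ and are cut have more than $M_0$ arcs, and each has at most
$2/3$ as many arcs as the one before it. The total charge to $v$ is
therefore at most $\delta d_v$, where
\[
\delta:=36c\sum_{j\geq0}\psi\bigl((3/2)^jM_0\bigr)
=O\bigl(k^{-1/24}\log^2k\bigr)=O\bigl(k^{-1/25}\bigr).
\]
We may assume that $\delta\leq1/2$.

Since $D$ is simple, $w(D)=|D|=k|V(D)|$. So the sum of $w$ over the final
pieces is at least $(1-\delta)k|V(D)|$. Some final piece $H$, with $N$
vertices, then has $w(H)\geq(1-\delta)kN$. As $w(H)\leq M_0$, we have
$N\leq2k^{13/12}$. Proposition~\ref{P-dense} gives
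\[
\nu(D)\geq\nu(H)\geq\tfrac12(1-\delta)^2k^2-O\bigl(k^{39/20}\bigr)
\geq\tfrac12k^2-O\bigl(k^{2-1/25}\bigr). \qedhere
\]
\end{proof}

\section{Connection with interchange graphs}

For matrices we need the integral counterpart of
Theorem~\ref{T-dilated}(b).

\begin{prop}\label{P-bipartite}
If $D$ is an Eulerian orientation of a spanning subgraph of $K_{m,n}$,
then
\[
\nu(D)\geq\frac{|D|^2}{4mn}-12mn^{4/5}.
\]
\end{prop}

\begin{proof}
Let $X,Y$ be the sides, of sizes $m,n$. Lemma~\ref{L-small} with $Z=X$
gives
\begin{equation}\label{E-rows}
\nu(D)\geq\frac1m\sum_{v\in Y}d_v^2-2m^3\geq\frac{|D|^2}{4mn}-2m^3.
\end{equation}
This suffices when $m\leq n^{2/5}$.

Otherwise let $r=\lceil mn^{-2/5}\rceil\leq2mn^{-2/5}$. Put each vertex
of $X$ into one of $Z_1,\dots,Z_r$, uniformly and independently, and give
color $i$ to the arcs that meet $Z_i$. The vertices of $X$ have no
imbalance. Each $v\in Y$ has $d_v\leq m/2$ and satisfies
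\eqref{E-imbalance}, so $\E\Delta\leq2mn^{4/5}$.

In Lemma~\ref{L-color} take $J=\{1,\dots,r\}\times Y$, $\beta=mn$ and
$a_{iv}=\min(d_i^+(v),d_i^-(v))$. Then $2A=|D|-\Delta$. As $|D|\leq mn$,
\[
\frac{(\E A)^2}{\beta}\geq\frac{|D|^2}{4mn}-\frac12\,\E\Delta.
\]
By \eqref{E-third}, $\E\sum_i|Z_i|^3\leq5mn^{4/5}$. The result follows,
with the constant $1+10+1=12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-interchange}]
(a) Let $\varepsilon,\rho$ be two matrices with the same line sums, and
let $D=D(\varepsilon,\rho)$. By Propositions~\ref{P-distance}
and~\ref{P-bipartite}, their distance is
\[
\frac{|D|}2-\nu(D)\leq\frac{mn}4-\frac{(mn-|D|)^2}{4mn}+12mn^{4/5}.
\]
This proves the first assertion. If each matrix has $\sigma$ ones, then
$|D|\leq2\min(\sigma,mn-\sigma)$. Under the density hypothesis this gives
$mn-|D|\geq8mn^{9/10}$, and the distance is less than $mn/4$. If $m$ is
odd, then $|m-2d_v|\geq1$ for all $v\in Y$. So \eqref{E-rows} bounds the
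distance by
\[
\sum_{v\in Y}\Bigl(\frac m4-\frac{(m-2d_v)^2}{4m}\Bigr)+2m^3
\leq\frac{mn}4-\frac n{4m}+2m^3,
\]
which is at most $mn/4$ when $n\geq8m^4$.

(b) Put $t=12mn^{4/5}$. By Proposition~\ref{P-bipartite} the orientation
decomposes into at least $mn/4-t$ cycles. Their lengths are even, are at
least $4$, and add up to $mn$. So at most $2t$ of them are longer than
$4$, and at least $mn/4-3t$ have length $4$.

(c) For two tournaments $\varepsilon,\rho$ with the same scores, the
digraph $D=D(\varepsilon,\rho)$ is simple. By
Propositions~\ref{P-distance} and~\ref{P-dense}, their distance is
\[
|D|-2\nu(D)\leq|D|-\frac{|D|^2}{n^2}+36n^{9/5}
\leq\frac{n^2}4+36n^{9/5}. \qedhere
\]
\end{proof}

\begin{exmp}\label{Ex}
For $n>k$ let $C_n^k$ be the digraph on $\{0,\dots,n-1\}$ with the arcs
$i\to i+j$ (mod $n$), $1\leq j\leq k$. It is simple and $k$-regular.
Exactly $\binom{k+1}2$ arcs go from a larger vertex to a smaller one, and
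every cycle uses one of them. Hence
\[
\nu(C_n^k)\leq\nu^*(C_n^k)\leq\binom{k+1}2.
\]
So Theorem~\ref{T-dilated}(a) is sharp, as is the constant $1/2$ in
Theorem~\ref{T-main}.

For $n=2k+1$ the digraph $C_n^k$ is a regular tournament. By
Proposition~\ref{P-distance}, its distance from its reverse is at least
$k(2k+1)-k(k+1)=(n-1)^2/4$. For even $m,n$, an Eulerian orientation of
$K_{m,n}$ differs from its reverse in all $mn$ arcs, and an interchange
changes only four. So the constants $1/4$ in Theorem~\ref{T-interchange}
are sharp.

Finally, suppose that $j+1$ divides $m$ and $n$. Replace the vertices of a
directed $(2j+2)$-cycle by sets of sizes $m/(j+1)$ and $n/(j+1)$
alternately, with all arcs from each set to the next. The result is
Eulerian, has $2mn/(j+1)$ arcs, and has no cycle of length at most $2j$.
So Theorem~\ref{T-dilated}(b) and Corollary~\ref{C-girth}(b) are sharp.
\end{exmp}

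\noindent\textbf{Remark.} Theorem~\ref{T-dilated} has no error term. All
the loss in Theorems~\ref{T-main} and~\ref{T-interchange} comes from
removing the dilation, and we have not tried to optimize the exponents.
If the two bounds on $\nu^*$ in Theorem~\ref{T-dilated} hold for $\nu$
itself, then the conjectures of Alon--McDiarmid--Molloy and of Brualdi
follow in their exact forms. We have not been able to decide whether they
do.

\end{document}
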